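\documentclass{amsart}

\usepackage{amsmath,amsthm}
\usepackage{amsfonts,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\ZZ{{\mathbb Z}}
\def\CC{{\mathbb C}}
\def\DD{{\mathbb D}}
\def\Sp{{\mathbb S}}
\def\cT{{\mathcal T}}
\def\cE{{\mathcal E}}
\def\cN{{\mathcal N}}
\def\cP{{\mathcal P}}
\def\ve{\varepsilon}
\def\supp{\operatorname{supp}}
\def\sat{\operatorname{sat}}
\newcommand{\wh}{\widehat}

\begin{document}

\title[Positive cubature on the three-sphere]
{Positive cubature on the three-sphere with fewer nodes than the parameter count}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A cubature formula of degree $t$ on $\Sp^3$ has to satisfy about $t^3/3$
equations and has four parameters per node, which suggests that $t^3/12$ nodes
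are needed. It is shown that for all large $t$ there are formulas with positive
weights and fewer than $0.0792\,t^3$ nodes. Thus the efficiency in the sense of
McLaren can be kept above $1.05$ as the degree grows. The same is true on the
rotation group. The formulas are obtained from periodic formulas in $\RR^3$,
which are transferred to the sphere by means of a localized polynomial kernel.
\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions in numerical integration is how many nodes are
needed to integrate all polynomials of a given degree exactly. On an interval
the answer is found by comparing the number of unknowns with the number of
equations, and it is realized by the Gaussian quadrature. On spheres the same
comparison has served as the benchmark since the work of McLaren \cite{Mc}, but
it proves neither existence nor nonexistence.

We study this question on the unit sphere $\Sp^3\subset\RR^4$, and with it on
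the rotation group $SO(3)=\Sp^3/\{\pm1\}$. Let $\Pi_t$ be the space of real
polynomials of degree at most $t$ restricted to $\Sp^3$, so that
$$
\dim\Pi_t=\sum_{k=0}^t(k+1)^2=\Big(\frac13+o(1)\Big)t^3 .
$$
A \emph{positive cubature formula of degree $t$} is an identity
\begin{equation}\label{cub}
\int_{\Sp^3}P(x)\,dx=\sum_{i=1}^N\omega_iP(x_i),\qquad P\in\Pi_t,
\end{equation}
where $dx$ is the surface measure, $x_i\in\Sp^3$ and $\omega_i>0$. We write
$N(t)$ for the least possible $N$. Following McLaren, the ratio
$\dim\Pi_t/(4N)$ of equations to unknowns is called the \emph{efficiency} of
\eqref{cub}. Efficiency one corresponds to $N=(1/12+o(1))t^3$. For a typical
measure in place of $dx$ nothing better is possible: if $4N<\dim\Pi_t$, the
right sides of \eqref{cub} form a null set of functionals on $\Pi_t$. The
problem is whether, for the surface measure, efficiency one can be reached as
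$t\to\infty$, and whether it is the most one can have.

We show that the first answer is yes and the second is no. Our main result
(Theorem~\ref{t:main}) is the estimate
\begin{equation}\label{main}
\limsup_{t\to\infty}\frac{N(t)}{t^3}\le c_*:=\frac{V}{4\pi}\sqrt{\frac{41}{48}}
=0.07918\ldots<\frac1{12},
\end{equation}
where
\begin{equation}\label{def.V}
V:=1+\frac43\arcsin\frac{\sqrt3}{4}-\frac{\sqrt{39}}{12}=1.07669\ldots .
\end{equation}
Hence there are positive formulas of efficiency greater than $1.052$ in every
sufficiently large degree.

As far as we know, the best bound in the literature is
$N(t)\le(1/8+o(1))t^3$, which is efficiency $2/3$. It comes from product
constructions; see K\"onig \cite{Ko}, Kuperberg \cite{Ku}, and, for $SO(3)$,
Gr\"af and Potts \cite{GP}. One such construction takes a formula of degree
$\lfloor t/2\rfloor$ on $\Sp^2$ and puts $t+1$ equally spaced points on the
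Hopf circle over each node. Even a formula of efficiency one on $\Sp^2$ would
give only $t^3/12$ nodes in this way. Formulas with equal weights exist with
$O(t^3)$ nodes by the theorem of Bondarenko, Radchenko and Viazovska
\cite{BRV}, and Womersley \cite{Wo} has computed examples near the
corresponding count $t^3/9$. On $\Sp^2$ the constant in \cite{BRV} was recently
brought down to $4/(\pi\sqrt3)$ by Xu and Xu \cite{XX}.

Our formulas also consist of regular polygons on Hopf circles, but the polygons
have only $m\approx0.924\,t$ vertices. They fail to annihilate the polynomials
of frequency $\pm m$ along the circles. These new equations are solved by
rotating the polygons, a freedom of which the product construction makes no
use. For the saving to be of any value, the underlying formula on $\Sp^2$ must
be nearly of efficiency one, and its nodes must also form a sampling set for a
second space of functions. We obtain both properties in a periodic setting,
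where a full array of rows is supplemented with incomplete rows of very small
weight. The periodic formula is then carried over to the sphere.

The constant $c_*$ is not claimed to be optimal, and the weights in our
formulas are far from equal. The classical lower bound is
$N(t)\ge\dim\Pi_{\lfloor t/2\rfloor}=(1/24+o(1))t^3$, and the true asymptotic
behavior of $N(t)$ remains unknown.

The periodic formulas are the subject of \S2, the planar case being treated in
\S2.1 and the three-dimensional case in \S2.2. In \S3 we pass to the sphere,
prove \eqref{main}, and give the consequences for $SO(3)$ and for sums of powers
of linear forms.

We write $e(s):=e^{2\pi is}$ and $s_+:=\max\{s,0\}$. The Fourier transform is
taken with respect to the characters $e(\xi\cdot x)$, and its support is called
the spectrum. A function has a \emph{double zero} at a point if it vanishes
there together with its gradient. The letters $c$, $C$ stand for positive
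constants, not always the same ones.

\section{Periodic cubature formulas}\label{periodic}

In this section we construct positive formulas for trigonometric polynomials
whose nodes have certain uniqueness properties. These properties will make the
formulas stable under the errors caused by the curvature of the sphere.

\subsection{The construction in the planar case}

Let $p$ be an odd prime. For bounded $\Omega\subset\RR^2$ let $\cT(\Omega)$ be
the complex span of the functions $e(\xi\cdot z)$,
$\xi\in\Omega\cap p^{-1}\ZZ^2$, on the torus $\RR^2/p\ZZ^2$. Let $\DD$ be the
open unit disc, and put
$$
\zeta^*:=\Big(\frac14,\frac1{2\sqrt3}\Big),\qquad r_0:=|\zeta^*|=\sqrt{7/48}.
$$
Let $\zeta$ be a point of $p^{-1}\ZZ^2$ nearest to $\zeta^*$. Given
$0<r<r_0$, denote by $\Omega_\pm$ the open discs of radius $r$ centered at
$\pm\zeta$, and set $\gamma:=(r_0-r)/2$. We always take $p$ so large that
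$\Omega_\pm$ lies in the disc of radius $r_0-\gamma$ about $\pm\zeta^*$. Then
$\Omega_+$ and $\Omega_-$ are disjoint subsets of $\DD\setminus\{0\}$.

\begin{thm}\label{t:plane}
Let $0<r<r_0$ and $\ve>0$. For every sufficiently large prime $p$ there are a
set $Z\subset\RR^2/p\ZZ^2$ with $|Z|\le(V+\ve)p^2$ and weights $w_z>0$ such
that
\begin{enumerate}
\item[(a)] $\sum_{z\in Z}w_zf(z)=\int_{\RR^2/p\ZZ^2}f$ for all $f\in\cT(\DD)$;
\item[(b)] if $f\in\cT(\DD)$ has double zeros on $Z$, then $f=0$;
\item[(c)] if $g\in\cT(\Omega_+\cup\Omega_-)$ vanishes on $Z$, then $g=0$.
\end{enumerate}
\end{thm}

\begin{proof}
We shall use Chebotarev's theorem (see \cite{Tao}): for prime $p$, every square
submatrix of $(e(a\ell/p))_{a,\ell\in\ZZ_p}$ is nonsingular. The way in which
we use nested sets of frequency classes is akin to the argument of Kozma and
Nitzan \cite{KN} for Riesz bases of exponentials.

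Write $z=(x,y)$. Each trigonometric polynomial splits into \emph{classes},
\begin{equation}\label{class}
f=\sum_{a\in\ZZ_p}f_a,\qquad f_a(x+\ell,y)=e(a\ell/p)f_a(x,y),\quad \ell\in\ZZ,
\end{equation}
where $f_a$ collects the terms $e((\alpha x+by)/p)$ with
$\alpha\equiv a \pmod p$. The nodes will first be placed in horizontal rows
$\{q_j+(\ell,0):\ell\in\ZZ_p\}$ with base points $q_j=(s_j,y_j)$. For
$1\le j\le p$ we take $y_j=j$ and call the row a \emph{main} row. All the
$s_j$, and the $y_j$ with $j>p$, are free parameters. A property is
\emph{generic} if it holds on an open dense set of parameters. By analyticity
of minors, each of the rank conditions below is generic as soon as it holds for
one choice of the parameters.

\begin{lem}\label{l:rank}
Let $y_1,\dots,y_n$ be distinct modulo $p$. Let $E'$ and $E''$ be spanned by
$n'\le n$ and $n''\le n$ consecutive exponentials $e(by/p)$, respectively. Then
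for generic $s_1,\dots,s_n$ the map
$$
E'\times E''\ni(U,W)\mapsto\big(U(y_j)+e(-s_j)W(y_j)\big)_{j=1}^n
$$
has rank $\min\{n,n'+n''\}$.
\end{lem}

\begin{proof}
After shrinking $E''$ we may assume that $n'+n''\le n$. The determinant formed
by the first $n'+n''$ coordinates is a polynomial in the variables $e(-s_j)$.
The coefficient of $\prod_{n'<j\le n'+n''}e(-s_j)$ is, up to a unimodular
factor, a product of two Vandermonde determinants. Hence it is not zero.
\end{proof}

We first count the rows that are needed for each class of $\cT(\DD)$. Let
$H(a):=\#\{b\in\ZZ:a^2+b^2<p^2\}$, so that $H(a)<2p$, and define
$$
n(0):=p,\qquad
n(a):=\max\Big\{p,\Big\lceil\frac{H(a)+H(p-a)}3\Big\rceil\Big\},
\quad 0<a<p.
$$
We claim that generically, for all $f\in\cT(\DD)$ and $a\in\ZZ_p$,
\begin{equation}\label{gen1}
f_a\text{ has double zeros at }q_1,\dots,q_{n(a)}
\quad\Longrightarrow\quad f_a=0 .
\end{equation}
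The function $f_0$ depends on $y$ only and involves $2p-1$ consecutive
exponentials, so it cannot have $p$ double zeros unless it vanishes. For
$0<a<p$ we have
$$
f_a(x,y)=e(ax/p)\,[U(y)+e(-x)W(y)],
$$
where $U$ and $W$ involve $H(a)$ and $H(p-a)$ consecutive exponentials. A double
zero at $q_j$ means that
$$
U(y_j)=W(y_j)=0,\qquad U'(y_j)+e(-s_j)W'(y_j)=0 .
$$
Let $n=n(a)$ and let the $y_j$ be distinct modulo $p$. Dividing $U$ and $W$ by
$\prod_{j\le n}(e(y/p)-e(y_j/p))$, we get functions $U_1$, $W_1$ with
$U_1(y_j)+e(-s_j)W_1(y_j)=0$ for $j\le n$. They involve $(H(a)-n)_+$ and
$(H(p-a)-n)_+$ consecutive exponentials. These two numbers add up to at most
$n$, and \eqref{gen1} follows from Lemma~\ref{l:rank}.

Put
$$
S_k:=\{a\in\ZZ_p:n(a)\ge p+k\},\quad k\ge1,\qquad J:=\max_an(a)-p.
$$
The sets $S_k$ decrease, satisfy $S_k=-S_k$, and do not contain $0$. Also
$S_{J+1}=\emptyset$. With
$$
\varphi(\xi):=\tfrac23\Big(\sqrt{1-\xi^2}+\sqrt{1-(1-\xi)^2}\Big)-1,
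\qquad \kappa:=\varphi(1/2)=\frac2{\sqrt3}-1,
$$
we have
\begin{equation}\label{n-phi}
p\,\varphi(a/p)_+-1\le n(a)-p\le p\,\varphi(a/p)_++2,\qquad 0<a<p.
\end{equation}

We now make the corresponding count for $\cE:=\cT(\Omega_+\cup\Omega_-)$. Let
$\delta(a)$ be the generic dimension of the space of those functions of class
$a$ in $\cE$ that vanish at $q_1,\dots,q_p$. A nonzero space of functions loses
one dimension under evaluation at a suitable point. Therefore generically, for
all $g\in\cE$ and $a\in\ZZ_p$,
\begin{equation}\label{gen2}
g_a(q_1)=\dots=g_a(q_{p+\delta(a)})=0\quad\Longrightarrow\quad g_a=0 .
\end{equation}
Let $S_k':=\{a\in\ZZ_p:\delta(a)\ge k\}$. The next lemma is the reason for our
choice of $\zeta^*$.

\begin{lem}\label{l:compare}
If $p$ is sufficiently large, then $|S_k'|\le|S_k|$ for all $k\ge1$.
\end{lem}

\begin{proof}
Let $d(\xi):=\sqrt{r_0^2-\xi^2}$ and $\sigma(u):=d(1/4+u)+d(1/4-u)$. All
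derivatives of $d$ of positive order are nonpositive on $[0,r_0)$. Since
$d(1/4)=1/(2\sqrt3)$ and $d''(1/4)=-7\sqrt3/2<-6$, the Taylor series at $1/4$
gives
\begin{equation}\label{sigma}
\sigma(u)\le\frac1{\sqrt3}-6u^2,\qquad |u|<r_0-\frac14 .
\end{equation}
For the same reason $(\kappa-\varphi(1/2+u))/u^2$ increases with $|u|$. At
$u=1/3$ it is less than $9\kappa<3/2$, because
$\varphi(5/6)=(\sqrt{11}+\sqrt{35})/9-1>0$. Thus
\begin{equation}\label{phi-low}
\varphi(1/2+u)\ge\kappa-\tfrac32u^2,\qquad |u|\le1/3 .
\end{equation}

Fix a class $a$. Since $2r_0<1$, the frequencies $(\alpha,b)/p\in\Omega_\pm$ of
this class, if there are any, have a single value $\alpha=\alpha_\pm$. The
numbers $b$ fill an interval $I_\pm$ of fewer than $p$ integers, on which
\begin{equation}\label{chord}
\Big|\frac bp\mp\frac1{2\sqrt3}\Big|
\le d\Big(\frac{\alpha_\pm}p\mp\frac14\Big)-\gamma .
\end{equation}
If at most one disc contributes to the class, then $\delta(a)=0$. Otherwise
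$\alpha_+-\alpha_-$ is either $p$ or $0$.

\medskip\noindent
{\bf Case (a):} $\alpha_+-\alpha_-=p$. Write $\alpha_+/p=1/2+u$; then
$|u|<r_0-1/4$. By Lemma~\ref{l:rank}, $\delta(a)=(|I_+|+|I_-|-p)_+$, and
\eqref{chord} gives $|I_+|+|I_-|\le2p(\sigma(u)-2\gamma)+2$. In view of
\eqref{sigma}, for large $p$,
$$
\delta(a)\le p\,(\kappa-\gamma-12u^2)_+ .
$$

\noindent
{\bf Case (b):} $\alpha_+=\alpha_-$. Write $\alpha_+/p=u$; again
$|u|<r_0-1/4$. The functions of class $a$ have the form $e(ux)U(y)$, and they
are evaluated at the integers $y=1,\dots,p$. Hence $\delta(a)$ is the number of
pairs in $I_+\times I_-$ that are congruent modulo $p$. By \eqref{sigma} and
\eqref{chord}, every difference $b_+-b_-$ with $b_\pm\in I_\pm$ lies in
$(0,2p)$. Consequently, for large $p$,
\begin{align*}
\delta(a)&\le(\max I_+-\min I_--p+1)_+\\
&\le\big(p\,(3^{-1/2}+\sigma(u)-2\gamma-1)+1\big)_+
\le p\,(\kappa-\gamma-6u^2)_+ .
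\end{align*}

Suppose now that $S_k'\ne\emptyset$ and put $\Delta:=\kappa-k/p$. The two cases
show that $\Delta\ge\gamma$ and
$$
|S_k'|\le2p\sqrt{\Delta/12}+2p\sqrt{\Delta/6}+2\le1.4\,p\sqrt\Delta+2 .
$$
On the other hand $\sqrt{2\kappa/3}<1/3$, so \eqref{n-phi} and \eqref{phi-low}
yield
$$
|S_k|\ge2p\sqrt{\tfrac23(\Delta-1/p)}-1 .
$$
As $2\sqrt{2/3}>1.6$ and $\Delta\ge\gamma$, the lemma follows.
\end{proof}

We are ready to select the nodes. Fix base points $q_1,\dots,q_{p+J}$, with
heights distinct modulo $p$, for which \eqref{gen1} and \eqref{gen2} hold; note
that $\delta(a)\le J$ by Lemma~\ref{l:compare}. Let $1\le k\le J$. The $p$
vectors $(e(a\ell/p))_{a\in S_k}$, $\ell\in\ZZ_p$, lie in a real space of
dimension $|S_k|$ and add up to zero. By Carath\'eodory's theorem there are a
nonempty $A_k\subset\ZZ_p$ with $|A_k|\le|S_k|+1$ and numbers $c_{k,\ell}>0$
such that
\begin{equation}\label{carath}
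\sum_{\ell\in A_k}c_{k,\ell}\,e(a\ell/p)=0,\qquad a\in S_k .
\end{equation}
Chebotarev's theorem forces $|A_k|=|S_k|+1$. Let $Z_0$ be the union of the main
rows and
$$
Z_k:=\{q_{p+k}+(\ell,0):\ell\in A_k\},\qquad Z^*:=Z_0\cup\dots\cup Z_J .
$$
By \eqref{n-phi},
$$
|Z^*|=p^2+\sum_{a}(n(a)-p)+J
=p^2\Big(1+\int_0^1\varphi(\xi)_+\,d\xi+o(1)\Big).
$$
The last integral is $2/3$ of the area of the intersection of the unit discs
centered at $(0,0)$ and $(1,3/2)$. This area equals
$2\arcsin(\sqrt3/4)-\sqrt{39}/8$, and so $|Z^*|=(V+o(1))p^2$.

\begin{lem}\label{l:triang}
For $1\le k\le J+1$ let $\cN_k$ be the space of all $f\in\cT(\DD)$ with double
zeros on $Z_0\cup\dots\cup Z_{k-1}$. If $f\in\cN_k$, then $f_a=0$ for
$a\notin S_k$. Moreover, $Z^*$ has properties {\rm(b)} and {\rm(c)}.
\end{lem}

\begin{proof}
We show by induction that for $f\in\cN_k$ every $f_a$ has double zeros at
$q_1,\dots,q_{p+k-1}$. By \eqref{gen1} this gives $f_a=0$ for $a\notin S_k$.
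For $k=1$ the assertion follows from \eqref{class}, since the main rows are
complete. Assume it for some $k\le J$ and let $f\in\cN_{k+1}$. Then
$$
\sum_{a\in S_k}e(a\ell/p)\,(f_a,\nabla f_a)(q_{p+k})=0,\qquad \ell\in A_k,
$$
and by Chebotarev's theorem each $f_a$ has a double zero at $q_{p+k}$. This
completes the induction. Taking $k=J+1$ we get (b).

Property (c) is proved by the same induction, with simple zeros, $S_k'$ and
\eqref{gen2} in place of double zeros, $S_k$ and \eqref{gen1}. Chebotarev's
theorem applies because $|S_k'|\le|A_k|$ by Lemma~\ref{l:compare}.
\end{proof}

It remains to give all nodes positive weights. From now on $p$ is fixed, and
all functionals act on the real-valued elements of $\cT(\DD)$. Let $c_z:=1$ on
$Z_0$ and $c_z:=c_{k,\ell}$ for $z=q_{p+k}+(\ell,0)\in Z_k$, and put
$\nu_k(f):=\sum_{z\in Z_k}c_zf(z)$. Summing first along the rows and then over
$j$, we see that $\nu_0(f)=\int f$. For
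$\mathbf v=(u_z,v_z)_{z\in Z^*}$ with $u_z\in\RR$, $v_z\in\RR^2$ define
$$
(\mathcal L\mathbf v)(f):=\sum_{z\in Z^*}\big(u_zf(z)+v_z\cdot\nabla f(z)\big).
$$
By (b), $\mathcal L$ has a linear right inverse $\mathcal M$. For $k\ge1$ the
functional $\nu_k$ vanishes on $\cN_k$, by \eqref{carath} and
Lemma~\ref{l:triang}. Hence $\nu_k=\mathcal L\mathbf v^k$ for some
$\mathbf v^k$ supported on $Z_0\cup\dots\cup Z_{k-1}$.

Let $\tau>0$ be small, $\beta_k:=1-3^{-k}$, and $\mu_z:=\tau^{\beta_k}c_z$ for
$z\in Z_k$. For a functional $\rho$ with $\|\rho\|\le\tau$ set
$$
\mathbf v:=\mathcal M\rho-\sum_{k=1}^J\tau^{\beta_k}\mathbf v^k .
$$
Then $|u_z|+|v_z|\le C\tau^{\beta_{k+1}}=o(\mu_z)$ for $z\in Z_k$,
$0\le k\le J$. Taylor's formula gives
\begin{equation}\label{taylor}
\sum_{z\in Z^*}(\mu_z+u_z)\,f\Big(z+\frac{v_z}{\mu_z}\Big)
=\int f+\rho(f)+Q_\rho(f),
\end{equation}
where the functional $Q_\rho$ depends continuously on $\rho$ and
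$$
\|Q_\rho\|\le C\sum_{z\in Z^*}\frac{(|u_z|+|v_z|)^2}{\mu_z}
\le C\sum_{k=0}^J\tau^{2\beta_{k+1}-\beta_k}=o(\tau),
$$
because $2\beta_{k+1}-\beta_k=1+3^{-k-1}$. For small $\tau$, Brouwer's theorem
provides $\rho$ with $\rho=-Q_\rho$. For this $\rho$, \eqref{taylor} is a
formula with positive weights satisfying (a). Its nodes tend to those of $Z^*$
as $\tau\to0$, and (b), (c) are open conditions. This proves
Theorem~\ref{t:plane}.
\end{proof}

\subsection{The construction in the three-dimensional case}

Keep $r$, $\ve$ and $p$ as in Theorem~\ref{t:plane} and fix $h$ with
$\sqrt{1-r^2}<h<1$; in particular $h>0.9$. Consider the lattice
$\Gamma:=p\ZZ^2\times h^{-1}\ZZ$ and its dual
$\Gamma^*=p^{-1}\ZZ^2\times h\ZZ$. Let $\cT_\Gamma$ be the span of the
functions $e(\xi\cdot x)$ with $\xi\in\Gamma^*$, $|\xi|<1$.

By a \emph{model} we mean a discrete $\Gamma$-periodic set $X\subset\RR^3$ with
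$\Gamma$-periodic weights $w_x>0$, such that
$$
\sum_{x\in X/\Gamma}w_xF(x)=\int_{\RR^3/\Gamma}F,\qquad F\in\cT_\Gamma,
$$
and no nonzero $F\in\cT_\Gamma$ has double zeros on $X$. Its \emph{density} is
the number of points per unit volume.

\begin{prop}\label{p:model}
There is a model $X'$ of density at most $h(V+\ve)$.
\end{prop}

\begin{proof}
Regard $Z$ as a periodic subset of $\RR^2$, and let
$$
X':=\big\{\big(z,h^{-1}(\zeta\cdot z+\ell)\big):z\in Z,\ \ell\in\ZZ\big\},
$$
with weight $w_z/h$ at the points over $z$. This set is $\Gamma$-periodic,
since $\zeta\in p^{-1}\ZZ^2$, and its density is $h|Z|/p^2$. As $2h>1$, every
$F\in\cT_\Gamma$ has the form
$$
F(z,x_3)=f(z)+e(hx_3)g_+(z)+e(-hx_3)g_-(z),
$$
where $f\in\cT(\DD)$ and the frequencies of $g_\pm$ have length less than
$\sqrt{1-h^2}<r$. Hence $G_\pm(z):=e(\pm\zeta\cdot z)g_\pm(z)$ belongs to
$\cT(\Omega_\pm)$. At the points of $X'$ over $z$,
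$$
F=f(z)+G_+(z)+G_-(z),\qquad
\partial_3F=2\pi ih\,\big(G_+(z)-G_-(z)\big).
$$
Since $\Omega_\pm\subset\DD\setminus\{0\}$, exactness follows from (a). If $F$
has double zeros on $X'$, then $G_+=G_-$ by (c), and so $G_\pm=0$ because the
discs are disjoint. Then $f=0$ by (b).
\end{proof}

The defining properties of a model extend to nonperiodic functions.

\begin{prop}\label{p:extend}
Let $X$ be a model, $0<R<1$, and $p>1/(1-R)$.
\begin{enumerate}
\item[(i)] If $\phi$ is a Schwartz function with spectrum in $\{|\xi|\le R\}$,
then $\sum_{x\in X}w_x\phi(x)=\int_{\RR^3}\phi$.
\item[(ii)] Let $F$ have polynomial growth, spectrum in $\{|\xi|\le R\}$, and
period $1/h$ in $x_3$. If $F$ has double zeros on $X$, then $F=0$.
\end{enumerate}
\end{prop}

\begin{proof}
The $\Gamma$-periodization of $\phi$ belongs to $\cT_\Gamma$, which gives (i).
For (ii), let $\wh\psi$ be smooth and compactly supported in $\{|\xi|<1-R\}$.
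The periodization of the Schwartz function $F\psi$ belongs to $\cT_\Gamma$ and
has double zeros on $X$. Hence $\wh F*\wh\psi$ vanishes on $\Gamma^*$. Since
$\psi$ is arbitrary, $\wh F$ vanishes on the open balls of radius $1-R$
centered at the points of $\Gamma^*$. These balls cover $\RR^2\times h\ZZ$,
which contains the spectrum of $F$.
\end{proof}

\section{Positive cubature formulas on $\Sp^3$}\label{sphere}

We now transfer the model to the sphere. Fix $0<R<1$, $0<r<r_0$, $\ve>0$, and
$h$ as above. Then fix a prime $p>1/(1-R)$ for which Theorem~\ref{t:plane}
holds, and let $X:=X'$ be the model of Proposition~\ref{p:model}. Constants in
this section may depend on these choices but not on $t$. We denote the geodesic
distance by $\operatorname{dist}$ and the norm of $L^1(\Sp^3)$ by $\|\cdot\|$.

Our main tool is a reproducing kernel with smoothly truncated coefficients, of
the type studied by Narcowich, Petrushev and Ward \cite{NPW} and by Petrushev
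and Xu \cite{PX}. As in those papers, its localization comes from the Poisson
summation formula; on $\Sp^3$ the computation is short. Let $b\in C^\infty(\RR)$
be real and even, with $b=1$ on $[-1,1]$ and $\supp b\subset[-1/R,1/R]$. Put
$n:=t+1$ and, for $\theta=\operatorname{dist}(x,y)$,
$$
L_t(x,y):=\sum_{j=1}^\infty b\Big(\frac jn\Big)
\frac{j\sin j\theta}{2\pi^2\sin\theta}.
$$
The fraction on the right is the reproducing kernel of the spherical harmonics
of degree $j-1$. Therefore
\begin{equation}\label{reprod}
P(x)=\int_{\Sp^3}L_t(x,y)P(y)\,dy,\qquad P\in\Pi_t .
\end{equation}
With $B(s):=\int_\RR b(\xi)e^{is\xi}d\xi$, Poisson's formula gives
$$
L_t(x,y)=-\frac{n^2}{4\pi^2\sin\theta}\sum_{l\in\ZZ}B'(n(\theta+2\pi l)).
$$
The term $l=0$ equals $n^3K(n\theta)\,\theta/\sin\theta$, where
$K(s):=-B'(s)/(4\pi^2s)$. Here
$$
K(|v|)=(2\pi)^{-3}\int_{\RR^3}b(|\xi|)e^{i\xi\cdot v}d\xi
$$
is a Schwartz function on $\RR^3$ with integral one. The sum over $l\ne0$ is odd
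about $\theta=0$, and the full sum is odd about $\theta=\pi$. Hence the
contribution of the terms $l\ne0$ for $\theta\le\pi/2$, and the whole kernel for
$\theta\ge\pi/2$, are smaller than any power of $1/n$, together with their
derivatives. It follows that
\begin{equation}\label{local}
|\nabla_x^jL_t(x,y)|\le
\frac{C_k\,t^{3+j}}{(1+t\operatorname{dist}(x,y))^k},
\qquad j=0,1,2,\quad k\ge1,
\end{equation}
and that $n^{-3}L_t(x,y)-K(n\operatorname{dist}(x,y))\to0$ uniformly. For
$P\in\Pi_t$ define
$$
P^*(x):=t^3\int_{\Sp^3}\frac{|P(y)|\,dy}{(1+t\operatorname{dist}(x,y))^4}.
$$
Then $\|P^*\|\le C_0\|P\|$, and \eqref{reprod}, \eqref{local} imply
\begin{equation}\label{maximal}
|\nabla^jP(x)|\le Ct^j(1+t\operatorname{dist}(x,y))^4P^*(y),\qquad j=0,1,2 .
\end{equation}

We next define an approximate formula. Put
$$
\lambda:=R^3,\qquad m:=2\Big\lceil\frac{ht}{2\lambda}\Big\rceil,\qquad
T:=\frac m{2\pi h},
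$$
so that $t/T\to2\pi\lambda$. Regard $\Sp^3$ as a subset of $\CC^2$. Let $G_m$ be
the group of multiplications by the $m$th roots of unity, and let $\cP_t$ be the
space of $G_m$-invariant elements of $\Pi_t$. For $g\in U(2)$ consider the chart
$$
\Phi(u,\psi):=e^{i\psi}g\big(\sqrt{1-|u|^2},\,u\big),\qquad
u\in\CC=\RR^2,\quad |u|<\eta,\quad \psi\in\RR/2\pi\ZZ .
$$
It preserves volume, and its differential is an isometry at $u=0$. We fix
$0<\eta<1/2$ so that the differential has norm at most $1/R$ throughout.

Choose a finite smooth partition of unity $\{\chi_a\}$ on $\Sp^3$, with
$\chi_a\ge0$ invariant under $x\mapsto e^{i\psi}x$ and compactly supported in
the range of such a chart $\Phi_a$, and with
\begin{equation}\label{supports}
\sum_a\operatorname{vol}(\supp\chi_a)\le2\pi^2(1+\ve).
\end{equation}
To get it, triangulate the quotient $\Sp^2$ finely and mollify the indicator
functions of the triangles on a small enough scale.

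Since $2\pi T=m/h$, the set $T^{-1}X$ is $2\pi$-periodic in the third variable.
For each $a$ take the points $\Phi_a(x/T)$, $x\in X$, at which $\chi_a>0$, with
weights $T^{-3}w_x\,\chi_a(\Phi_a(x/T))$. List all these points and weights as
$x_i$, $\omega_i$, $1\le i\le N$. The list is $G_m$-invariant. By
Proposition~\ref{p:model} and \eqref{supports},
\begin{equation}\label{count}
\limsup_{t\to\infty}\frac N{t^3}
\le\frac{2\pi^2(1+\ve)\,h(V+\ve)}{(2\pi\lambda)^3}
=\frac{(1+\ve)\,h(V+\ve)}{4\pi R^9}.
\end{equation}
Also $\omega_i\le Ct^{-3}$, and a ball of radius $1/t$ contains at most $C$ of
the $x_i$. Hence
\begin{equation}\label{upper}
\sum_i\omega_i\le C,\qquad \sum_i\omega_iP^*(x_i)\le C\|P\|,\quad P\in\Pi_t .
\end{equation}

The following proposition says that this formula is almost exact, and that
first order data at its nodes control every invariant polynomial. For the second
statement we use a pointwise inequality with a maximal function, in the manner
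of \cite[Lemma 4.3]{XX}.

\begin{prop}\label{p:est}
There are $\ve_t\to0$ and $c_0>0$ such that, for all large $t$ and all
$P\in\cP_t$,
\begin{gather}
\Big|\sum_i\omega_iP(x_i)-\int_{\Sp^3}P\Big|\le\ve_t\|P\|,\label{almost}\\
\sum_i\omega_i\big(|P(x_i)|+t^{-1}|\nabla P(x_i)|\big)\ge c_0\|P\|.\label{sampling}
\end{gather}
\end{prop}

\begin{proof}
Both estimates are proved by compactness. Suppose that $y_t\to y$ along a
sequence of degrees $t\to\infty$, and that $\chi_a(y)>0$. Write
$y_t=\Phi_a(v_t)$. Passing to a subsequence, we may assume that $Tv_t$ converges
modulo $\Gamma$ to some $v^*$. Let $A$ be the differential of $\Phi_a$ at
$\Phi_a^{-1}(y)$, and use the coordinates $\Psi_t(v):=\Phi_a(v_t+v/T)$. In these
coordinates the nodes that come from the $a$th chart converge to $X-v^*$, and
their weights, multiplied by $T^3$, converge to $\chi_a(y)w_x$. Moreover, locally
uniformly,
\begin{equation}\label{limit}
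T^{-3}L_t(\Psi_t(v),\Psi_t(v'))\to\phi(v-v'),\qquad
\phi(v):=(2\pi\lambda)^3K(2\pi\lambda|Av|).
\end{equation}
The Schwartz function $\phi$ has integral one, and its spectrum lies in the ball
of radius $\lambda\|A\|/R\le R$.

By \eqref{local}, \eqref{limit} and Proposition~\ref{p:extend}(i), the
contribution of the $a$th chart to $\sum_i\omega_iL_t(x_i,y_t)$ tends to
$$
\chi_a(y)\sum_{x\in X}w_x\phi(x-v^*)=\chi_a(y).
$$
If $\chi_a(y)=0$, the contribution tends to zero by \eqref{local} and the
continuity of $\chi_a$. Summing over $a$, we conclude that
$\sup_y|\sum_i\omega_iL_t(x_i,y)-1|\to0$. Together with \eqref{reprod} this
gives \eqref{almost}.

We claim next that there is $\Lambda$ such that, for large $t$, all $P\in\cP_t$
and all $y\in\Sp^3$,
\begin{equation}\label{pointwise}
|P(y)|\le\frac{P^*(y)}{2C_0}
+\Lambda t^3\sum_{\operatorname{dist}(x_i,y)\le\Lambda/t}
\omega_i\big(|P(x_i)|+t^{-1}|\nabla P(x_i)|\big).
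\end{equation}
If not, \eqref{pointwise} fails along a sequence $t\to\infty$ for some
$\Lambda_t\to\infty$, $y_t\to y$, and $P_t\in\cP_t$ with $P_t(y_t)=1$. In
particular $P_t^*(y_t)\le2C_0$. Choose $a$ with $\chi_a(y)>0$ and put
$F_t:=P_t\circ\Psi_t$. By \eqref{maximal}, $F_t$ and its derivatives of order
at most two are bounded by $C(1+|v|)^4$ for $|v|\le cT$. A subsequence therefore
converges locally in $C^1$ to a function $F$ of polynomial growth with $F(0)=1$.

The invariance of $P_t$ means that $F$ has period $2\pi T/m=1/h$ in the third
variable. Passing to the limit in \eqref{reprod}, with the help of
\eqref{local} for $k=8$, \eqref{maximal} and \eqref{limit}, we get $F=F*\phi$.
So the spectrum of $F$ lies in $\{|\xi|\le R\}$. Finally, the last term in
\eqref{pointwise} is less than one and $\Lambda_t\to\infty$, so $F$ has double
zeros on $X-v^*$. Proposition~\ref{p:extend}(ii), applied to $F(\cdot-v^*)$,
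gives $F=0$, a contradiction.

Integration of \eqref{pointwise} over $y$ yields \eqref{sampling}.
\end{proof}

We can now correct the approximate formula. This is done by the fixed point
method of \cite{BRV}, in the form used in \cite{XX}, except that the weights
vary along with the nodes.

\begin{thm}\label{t:main}
Let $c>c_*$, where $c_*$ is defined in \eqref{main}. For all sufficiently large
$t$ there is a positive cubature formula of degree $t$ on $\Sp^3$ which has at
most $ct^3$ nodes and is invariant under $x\mapsto-x$.
\end{thm}

\begin{proof}
Let $0<\beta,\vartheta<1$. For a number or a vector $v$ put
$\sat(v):=v/\max\{|v|,\beta\}$, so that $|\sat(v)|\le1$ and
$v\cdot\sat(v)\ge|v|-\beta$. For $P\in\cP_t$ define
$$
\omega_i(P):=\omega_i\big(1+\vartheta\sat(P(x_i))\big),\qquad
x_i(P):=\exp_{x_i}\Big(\frac\vartheta t\sat\big(t^{-1}\nabla P(x_i)\big)\Big).
$$
The new weights are positive. The new formula depends continuously on $P$, and
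it is $G_m$-invariant because $P$ is invariant and $G_m$ acts by isometries.
Consider its error functional
$$
E_P(Q):=\sum_i\omega_i(P)Q(x_i(P))-\int_{\Sp^3}Q,\qquad Q\in\cP_t .
$$
By Taylor's formula and \eqref{maximal},
$$
\omega_i(P)P(x_i(P))\ge\omega_i\Big[P(x_i)
+\vartheta\big(|P(x_i)|+t^{-1}|\nabla P(x_i)|-2\beta\big)
-C\vartheta^2P^*(x_i)\Big].
$$
We sum over $i$ and use \eqref{upper} and Proposition~\ref{p:est}. For
$\|P\|=1$ this gives
$$
E_P(P)\ge-\ve_t+\vartheta(c_0-C\beta)-C\vartheta^2,
$$
with $C$ independent of $\beta$, $\vartheta$ and $t$. Fix $\beta$ and
$\vartheta$ so small that $C\beta+C\vartheta\le c_0/2$. Then for large $t$ we
have $E_P(P)>0$ whenever $\|P\|=1$.

Identify $E_P$ with an element of $\cP_t$ by the $L^2$ inner product. If $E_P$
did not vanish anywhere in the ball $\|P\|\le1$, the map
$P\mapsto-E_P/\|E_P\|$ would have a fixed point there. At that point $\|P\|=1$
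and $E_P(P)<0$, which is impossible. Hence $E_P=0$ for some $P$.

The corresponding formula is exact on $\cP_t$. Averaging a polynomial over $G_m$
changes neither its integral nor its cubature sum, so the formula is exact on
$\Pi_t$. It is invariant under $x\mapsto-x$ since $m$ is even. The number of
nodes satisfies \eqref{count}. The right side of \eqref{count} tends to $c_*$ as
$R\to1$, $\ve\to0$, $r\to r_0$ and $h\to\sqrt{1-r_0^2}=\sqrt{41/48}$, and the
theorem follows.
\end{proof}

\noindent
{\em Remark.}
Inequality \eqref{sampling} cannot hold on all of $\Pi_t$ once
$4N<\dim\Pi_t$. The exact symmetry under $G_m$, whose order is proportional to
$t$, is what allows us to do without it.

\medskip

We end with two consequences. The equivalence of cubature formulas, sums of
powers and isometric embeddings, which underlies the second one, is due to
Reznick \cite{Re} and to Lyubich and Vaserstein \cite{LV}. In both statements
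the parameter count is $(1/3+o(1))s^3$.

\begin{cor}\label{c:cor}
For all sufficiently large $s$ there is $M\le0.3168\,s^3$ for which the
following hold.
\begin{enumerate}
\item[(i)] There is a positive cubature formula with $M$ nodes for the Haar
measure on $SO(3)$ which is exact for the matrix coefficients of all irreducible
representations of dimension at most $2s+1$.
\item[(ii)] The form $(u_1^2+u_2^2+u_3^2+u_4^2)^s$ is a sum of $2s$th powers of
$M$ real linear forms. Equivalently, $\ell_2^4$ embeds isometrically into
$\ell_{2s}^M$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Theorem~\ref{t:main} with $t=2s$, keep one node from each antipodal pair,
and double its weight. As $4c_*<0.3168$, this gives a formula with
$M\le0.3168\,s^3$ nodes which is exact for the even elements of $\Pi_{2s}$.
The real and imaginary parts of the matrix coefficients in (i) lift to such
polynomials. For (ii), apply the formula to $x\mapsto(u\cdot x)^{2s}$, whose
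integral is a positive multiple of $|u|^{2s}$.
\end{proof}

\end{document}
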